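# Dispersion and sum rules for the chiral surface waves of a superfluid vortex crystal in the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the high-frequency surface waves of a two-dimensional vortex crystal whose bosons occupy the lowest Landau level up to a sharp orbital cutoff. These waves were previously known only from numerical spectra of finite droplets. For a straight edge we construct an exact stationary crystal of the Gross-Pitaevskii equation. We prove that in the central half of the Brillouin zone it carries exactly one high-frequency branch, which lies above the whole Tkachenko band and runs in one direction. Its gap is $1.046\,g\bar n$, where $g$ is the coupling and $\bar n$ the bulk density, and its frequency has a maximum at a finite wavenumber. For ground states of the disk we prove exact sum rules and a lower bound on the highest frequency. We also show that the long-wavelength part of the branch depends on the sharpness of the cutoff.

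## I. Introduction

A bosonic superfluid in a strong artificial magnetic field forms a crystal of quantized vortices [1]. In the lowest Landau level (LLL) the bulk of this crystal is well understood. Its Tkachenko spectrum is known [2, 3], and linear stability against simply periodic perturbations has been proved [4]. Recently the triangular lattice was shown to have the lowest energy density among all LLL states [5, 6], and static edges of trapped condensates were analyzed [7].

Less is known about the dynamics of the boundary. Edge waves of vortex arrays have been studied in the hydrodynamic and point-vortex regimes [8–11] and in trapped condensates [12]. Jeevanesan, Benzoni and Moroz [13] considered an LLL droplet restricted to the lowest $N_v+1$ orbitals. By diagonalizing the Bogoliubov-de Gennes (BdG) equations for up to a few hundred vortices, they discovered chiral surface waves above the bulk modes. For $N_v=40$ they found that the frequency falls with the wavenumber. They asked for a theory of these waves and of their dependence on the boundary conditions. To our knowledge, no analytical treatment has appeared since.

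In this paper we provide one. In Sec. II we obtain exact results for ground states of the disk, with no assumption on the arrangement of the vortices. In Sec. III we solve the problem of a straight edge. We prove the existence, uniqueness and chirality of the high-frequency branch and determine its dispersion with error bounds. The gap agrees with the numerical estimate of [13], but at the longest wavelengths the frequency rises with the wavenumber. The proofs are in the appendices. All numbers we derive are evaluations of explicit formulas.

## II. Gross-Pitaevskii theory of a droplet with an orbital cutoff

We set $\hbar$ and the magnetic length to one and write $M=N_v$. The LLL orbitals are $e_n=z^ne^{-|z|^2/4}/\sqrt{2^{n+1}\pi n!}$, and $P$ projects onto those with $n\le M$. The condensate $\psi=\sum_{n\le M}c_ne_n$ has radius $R=\sqrt{2M}$ and obeys

$$i\dot\psi=gP(|\psi|^2\psi).\tag{1}$$

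We will use the overlap integrals

$$I_{nl}=\int|e_n|^2|e_l|^2=\frac{1}{4\pi}\,2^{-n-l}\binom{n+l}{n}.\tag{2}$$

### A. Boundary layer of the ground state

A ground state with chemical potential $\mu$ minimizes

$$\Omega[\psi]=\int\Big(\frac g2|\psi|^4-\mu|\psi|^2\Big).\tag{3}$$

Changing the particle number $N$ only rescales $\psi$, so frequencies in units of $\mu$ do not depend on $N$.

Two energies characterize the boundary layer:

$$\omega_0=gI_{MM}|c_M|^2,\qquad \tilde\omega_0=gI_{MM}\sum_{j=0}^{M}\Big(1+\frac{5}{2R}\Big)^{-j}|c_{M-j}|^2 .\tag{4}$$

The first is the mean field that the last orbital exerts on itself. The second counts instead the particles in a layer of thickness about $0.4$. In App. A we prove that for any choice of ground states

$$\liminf_{M_0\to\infty}\frac1{M_0}\sum_{M=1}^{M_0}\frac{\tilde\omega_0}{\mu}>0.82 .\tag{5}$$

Equal occupation of all orbitals would give $0.14$. The bosons therefore pile up in a thin layer at the cutoff.

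### B. Small oscillations and sum rules

For all $n,l\ge0$, including orbitals beyond the cutoff, we define

$$A_{nl}=2g\int\bar e_n|\psi|^2e_l-\mu\delta_{nl},\qquad B_{nl}=g\int\bar e_n\bar e_l\,\psi^2 .\tag{6}$$

A perturbation $\delta c=(ue^{-i\omega t}+\bar ve^{i\omega t})e^{-i\mu t}$ satisfies the BdG equations

$$Hw=\omega\sigma w,\qquad H=\begin{pmatrix}A&B\\ \bar B&\bar A\end{pmatrix},\quad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad w=\begin{pmatrix}u\\v\end{pmatrix},\tag{7}$$

with all indices restricted to $n,l\le M$. We label the positive frequencies by $\alpha$, call the largest one $\omega_{\max}$, and normalize the modes by $\|u\|^2-\|v\|^2=1$.

A mode displaces the dipole moment $\int z|\psi|^2/\sqrt2$ by $Z_\alpha^+e^{-i\omega_\alpha t}+Z^-_\alpha e^{i\omega_\alpha t}$. The two terms describe clockwise and counterclockwise motion. As in Kohn's theorem [14] and the sum rules of trapped condensates [15], interactions alone cannot move the center of mass. Here the whole force is transmitted through the last orbital. For every ground state with $M$ vortices, that is with $c_M\ne0$, we show in App. B that

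$$\sum_\alpha\omega_\alpha\big(|Z_\alpha^+|^2+|Z_\alpha^-|^2\big)\le(M+1)|c_M|^2A_{M+1,M+1},\tag{8}$$

$$\sum_\alpha\omega_\alpha^2\big(|Z_\alpha^+|^2-|Z_\alpha^-|^2\big)=(M+1)|c_M|^2\sum_{n\le M}\big(|B_{n,M+1}|^2-|A_{n,M+1}|^2\big).\tag{9}$$

Any deficit in (8) is carried by zero modes.

These relations can be combined with their analogues for the orbital $M-1$. The unknown couplings to the interior then cancel, and we find that every ground state obeys

$$\omega_{\max}^2\ge\omega_0^2-\frac{C\mu^2}{\sqrt{N_v}},\tag{10}$$

where $C$ is an absolute constant.

The Tkachenko band of the triangular lattice lies below $0.64\mu$, as shown in App. C. A large droplet in which $\omega_0$ exceeds this value thus has a mode above that band, however frustrated its interior is. We will see that a straight edge has $\omega_0=0.90\mu$.

## III. From the bulk crystal to the waves of a straight edge

Let $x$ run counterclockwise along the boundary and let $y$ point inward. For $R\to\infty$ the orbital $n=M-kR$ becomes the Landau-gauge orbital $e^{-ikx}e^{-(y-k)^2/2}$, and the cutoff becomes $k\ge0$. In this basis Eq. (1) reads

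$$i\dot c_k=\frac g{\sqrt2}\sum_{p,p'}e^{-(p^2+p'^2)/2}\,c_{k+p}\,c_{k+p'}\,\bar c_{k+p+p'},\qquad k\ge0,\tag{11}$$

with $c_k=0$ for $k<0$.

The triangular lattice is a sum of equally spaced orbitals [1, 4, 16], which we call stripes. The rows of vortices lie between them. The spacing, the overlap of neighboring stripes and the natural energy unit are

$$a=(\sqrt3\,\pi)^{1/2}=2.3327,\qquad\epsilon=e^{-a^2/2}=0.065829,\qquad U=\frac{g\bar na}{\sqrt{2\pi}}=0.93060\,g\bar n .$$

We look for a crystal whose first stripe sits at the cutoff,

$$c_{ja}=(\bar na/\sqrt\pi)^{1/2}\,i^{j^2}\rho_j\,e^{-i\mu t},$$

with $\rho_j=0$ for $j<0$ and $\rho_j\to1$ for $j\to\infty$. Equation (11) becomes

$$\vartheta\rho_j=\sum_{m,m'\in\mathbb Z}(-1)^{mm'}\epsilon^{m^2+m'^2}\rho_{j+m}\rho_{j+m'}\rho_{j+m+m'},\qquad j\ge0.\tag{12}$$

The bulk fixes $\vartheta=\mu/U=\sum(-1)^{mm'}\epsilon^{m^2+m'^2}=1.246066$. In App. C we prove that (12) has exactly one positive solution with $|\rho_j^2-1|\le0.2$ for all $j\ge0$. It approaches the bulk exponentially, and to within $10^{-4}$

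$$\rho_0^2=1.1210,\qquad\rho_1^2=0.9800,\qquad\rho_2^2=1.0027,\qquad\rho_3^2=0.9996.\tag{13}$$

In particular, $\omega_0=\rho_0^2U=0.90\mu$.

We now add a wave with wavenumber $q=sa$ along the edge, where $0<s\le1/4$:

$$\delta c_{(j+s)a}\propto i^{j^2}u_j\,e^{-i(\mu+\omega)t},\qquad \delta c_{(j-s)a}\propto i^{j^2}\bar v_j\,e^{-i(\mu-\omega)t}.$$

The amplitudes $u_j$ exist for $j\ge0$, but the amplitudes $v_j$ exist only for $j\ge1$. This is the origin of the surface wave. In the bulk, the mixing of $u_j$ with $v_j$ cancels the mean-field energy and makes the Tkachenko mode soft. The partner of $u_0$ has been removed by the cutoff, so the first stripe keeps this energy even as $q\to0$.

With $E_m=\epsilon^{(m-s)^2}$, the linearization of (11) gives, in units of $U$,

$$\begin{aligned}A_{jl}(s)&=2\epsilon^{(j-l)^2}\sum_m(-1)^{(j-l)m}E_m\,\rho_{j+m}\rho_{l+m}-\vartheta\delta_{jl},\\ B_{jl}&=\sum_{m+m'=l-j}(-1)^{mm'}E_mE_{m'}\,\rho_{j+m}\rho_{j+m'},\end{aligned}\tag{14}$$

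$$A(s)u+Bv=\omega u,\qquad B^Tu+A(-s)v=-\omega v.\tag{15}$$

A negative frequency in (15) represents a wave with wavenumber $-q$. Our main result, proved in App. C, is the following.

*For every $0<q\le a/4$, the real spectrum of (15) outside the interval $[-0.77U,\,0.77U]$ consists of one simple eigenvalue. It satisfies*

$$0.98\,U<\omega(q)<1.2\,U,\tag{16}$$

*and its eigenvector decays exponentially into the crystal. The entire bulk Tkachenko band lies below $0.79U$.*

The wave varies as $e^{-i(qx+\omega t)}$, so its pattern moves clockwise, as observed in [13]. No high-frequency wave in this range of wavenumbers moves the other way.

To find the dispersion we set $u_0=1$ and solve (15) for the amplitudes on the second stripe. Writing $A_\pm=A_{11}(\pm s)$, we obtain

$$\omega=A_{00}+A_{01}u_1+B_{01}v_1,\tag{17}$$

$$u_1=\frac{(\omega+A_-)A_{01}-B_{11}B_{01}}{\Delta},\qquad v_1=-\frac{(\omega-A_+)B_{01}+B_{11}A_{01}}{\Delta},$$

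where $\Delta=(\omega-A_+)(\omega+A_-)+B_{11}^2$. The effect of all deeper stripes is bounded in App. C, with the result shown in Table I.

**Table I.** Surface-wave frequency from (17), and a bound on its distance from the exact eigenvalue of (15).

| $q/a$ | $0^+$ | 0.05 | 0.10 | 0.15 | 0.20 | 0.25 |
|---|---|---|---|---|---|---|
| $\omega/U$ | 1.124 | 1.138 | 1.129 | 1.101 | 1.056 | 1.000 |
| error bound | 0.001 | 0.001 | 0.001 | 0.002 | 0.003 | 0.008 |

The gap is therefore

$$\omega(0^+)=(1.046\pm0.001)\,g\bar n\approx0.902\,\mu.\tag{18}$$

Reference [13] estimates $\omega\sim4g'N/N_v$, where $g'$ is the prefactor of its orbital-space energy. By (2), this prefactor is $g/8\pi$ in our normalization. With $\bar n=N/2\pi N_v$, Eq. (18) gives $4.18\,g'N/N_v$.

The results of Sec. II provide an independent check. The scale $\omega_0=1.121U$ in (10) is within $0.3\%$ of the gap. The ratio of the right-hand sides of (9) and (8), evaluated for the straight edge, is $1.119U$. The surface wave thus has almost exactly the mean frequency of the dipole response.

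Table I also shows that the dispersion is not monotonic. The frequency first rises and then has a maximum near $q\approx0.05a\approx0.12$. For $N_v=40$ the smallest available wavenumber is already $1/R\approx0.11$, which is consistent with only a falling curve being seen in [13].

Finally we turn to the boundary conditions. Suppose that the orbitals with $-a/2<k<0$ are allowed, at a potential energy $V(k)\ge0$. The crystal (12) remains an exact solution, but the amplitude $v_0$ is restored. We show in App. C that if $V(k)\to0$ as $k\to0$, there is no frequency above $0.77U$ at small $q$. For this family of walls, the gap (18) requires a jump of the orbital energy.

The crossover can be estimated by keeping only the first stripe and dropping terms of order $\epsilon$ and $q^2$. This gives

$$\omega\approx\sqrt{\omega_0V+V^2/4}-V/2,\qquad V=V(-q).\tag{19}$$

In the same approximation and for a sharp cutoff, the field $\chi(x)=\sum_kc_ke^{-ikx}$ of the first stripe obeys

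$$i\dot\chi=\frac{g}{\sqrt2}\,\Pi_{k\ge0}\big(|\chi|^2\chi\big),\tag{20}$$

where $\Pi_{k\ge0}$ removes the components with $k<0$. The leading-order edge theory is thus the integrable cubic Szegő equation [17], whose kinship with LLL dynamics is known from other contexts [18, 19]. Around a constant field it has a one-sided flat band at $\omega_0$.

## IV. Summary and outlook

We have proved that a semi-infinite LLL vortex crystal with a sharp orbital cutoff supports a chiral surface wave above the Tkachenko band, and we have determined its gap and dispersion. The wave arises because the cutoff removes one member of a Bogoliubov pair. For the disk, the same mechanism gives the sum rules (8), (9) and the bound (10).

Two questions remain open. First, the crystal (12) is an exact stationary state, but we have not shown that it is energetically stable or that ground states of large disks approach it near the boundary. Second, Eq. (5) controls a thin layer of orbitals, whereas (10) involves the last orbital alone. We have therefore not proved that every large disk has a mode above the Tkachenko band. A lower bound on $|c_M|^2$ comparable to (5) would settle this.

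## Appendix A: Population of the outermost orbitals

We keep $\mu$ fixed and let $\Omega_M$ be the minimum of (3). It is nonincreasing in $M$.

We use one external result [5], which rests on the Gaussian minorant theorem of [20]. On a square of side $L$, every LLL function satisfies $\langle|\psi|^4\rangle\ge\beta_L\langle|\psi|^2\rangle^2$, where the brackets are averages over the square and $\beta_L\to\beta=1.159595\ldots$ as $L\to\infty$.

Each such square contributes at least $-\mu^2/2g\beta_L$ per unit area to $\Omega$. We cover the disk of radius $R+\sqrt R$ by squares. Only an exponentially small fraction of the particles lies outside it, and $\mu N=-2\Omega_M$. Hence

$$-\Omega_M\le(1+o(1))\,\frac{\pi\mu^2M}{g\beta}.\tag{A1}$$

Let $\psi$ be a ground state with cutoff $M$. We set $d=5/2$, $m=\lceil dR\rceil$ and $l=M+m$, and use $\psi+\gamma e_l$ as a trial state for the cutoff $l$. Averaged over the phase of $\gamma$, its value of $\Omega$ is

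$$\Omega_M+(2h-\mu)|\gamma|^2+\frac g2I_{ll}|\gamma|^4,\qquad h=g\sum_{n\le M}I_{ln}|c_n|^2 .$$

Minimizing over $|\gamma|$ and using $I_{ll}\simeq1/(4\pi\sqrt{\pi M})$, we find

$$\frac{\Omega_M-\Omega_{M+m}}{m}\ge(1+o(1))\,\frac{\pi\sqrt{2\pi}}{gd}\,(\mu-2h)_+^2 ,\tag{A2}$$

where the subscript denotes the positive part.

We sum (A2) over $M\le M_0$. On the left, each increment $\Omega_n-\Omega_{n+1}\ge0$ appears with a total weight of at most $1+o(1)$. By (A1), the mean of $(1-2h/\mu)_+^2$ is then at most $d/(\beta\sqrt{2\pi})+o(1)$. By the Cauchy-Schwarz inequality, the mean of $2h/\mu$ is at least $1-[d/(\beta\sqrt{2\pi})]^{1/2}-o(1)$.

For $n\le M$, Eq. (2) gives

$$\frac{I_{l,n-1}}{I_{ln}}=\frac{2n}{l+n}\le\frac1{1+d/R},\qquad \frac{I_{lM}}{I_{MM}}\to e^{-d^2/2}.$$

Thus $h\le(1+o(1))e^{-d^2/2}\tilde\omega_0$. The mean of $\tilde\omega_0/\mu$ is asymptotically at least $\frac12e^{25/8}(1-\sqrt{0.8601})>0.82$, which is Eq. (5).

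## Appendix B: Sum rules and the bound on the highest frequency

The matrix $H$ is the Hessian of $\Omega$ at a minimum, so $H\ge0$. The hermitian matrix $K=H^{1/2}\sigma H^{1/2}$ has the same nonzero eigenvalues $\pm\omega_\alpha$ as $\sigma H$. Its expectation value in the vector $H^{1/2}w$ gives

$$|\langle Hw,\sigma Hw\rangle|\le\omega_{\max}\langle w,Hw\rangle\qquad\text{for every }w.\tag{B1}$$

### 1. Magnetic translations

Let $b^\dagger e_n=\sqrt{n+1}\,e_{n+1}$ and $f_n=g\int\bar e_n|\psi|^2\psi-\mu c_n$. Stationarity means that $f_n=0$ for $n\le M$.

Without the cutoff, $\Omega$ is invariant under the translations $\exp(\zeta b^\dagger-\bar\zeta b)$. To first order in $\zeta$ this gives $\bar f_{M+1}c_M=0$. For $c_M\ne0$ we conclude that $f_{M+1}=0$.

The vector $f$ transforms under translations in the same way as $c$. Linearizing this statement and separating the terms in $\zeta$ and $\bar\zeta$, we get

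$$\tilde H\tilde w=\big(bf,\,-\overline{b^\dagger f}\big),\qquad\tilde w=\big(bc,\,-\overline{b^\dagger c}\big),\tag{B2}$$

where $\tilde H$ is the matrix in (7) with unrestricted indices. The upper component of $\tilde H\tilde w$ vanishes for $n\le M$, and the lower one vanishes for $n\le M+2$.

Only one entry of $\tilde w$ lies beyond the cutoff. We remove it by setting

$$w=\tilde w+\eta\xi,\qquad\xi=(0,e_{M+1}),\qquad\eta=\sqrt{M+1}\,\bar c_M .$$

By (B2), $\tilde H\tilde w$ is orthogonal to $\xi$ and to every vector within the cutoff. Therefore

$$Hw=\eta\,\big(B_{n,M+1},\,\bar A_{n,M+1}\big)_{n\le M},\qquad\langle w,Hw\rangle=|\eta|^2A_{M+1,M+1}.\tag{B3}$$

The dipole moment equals $\langle c,b^\dagger c\rangle$. Linearizing it gives $Z_\alpha^\pm=\langle w,\sigma w_\alpha^\pm\rangle$, where $w_\alpha^+=(u,v)$ and $w^-_\alpha=(\bar v,\bar u)$. The vectors $H^{1/2}w^\pm_\alpha/\sqrt{\omega_\alpha}$ are unit eigenvectors of $K$, and their squared overlaps with $H^{1/2}w$ are $\omega_\alpha|Z_\alpha^\pm|^2$. The squared norm of $H^{1/2}w$ now gives (8), and the expectation value of $K$ gives (9).

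### 2. A bound on the density

To prove (10) we may assume $\omega_{\max}<\omega_0$, since otherwise there is nothing to show. In particular, $c_M\neq0$.

Let $\kappa$ be the largest eigenvalue of $T=(A+\mu)/2$ within the cutoff. We have $\kappa\ge\mu$ because $Tc=\mu c$, and $\kappa\ge T_{MM}\ge\omega_0$. The Cauchy-Schwarz inequality gives $\|B\|\le\kappa$. Inserting $(u,0)$ into (B1), with $u$ the top eigenvector of $T$, yields

$$(2\kappa-\mu)^2-\kappa^2\le\omega_{\max}(2\kappa-\mu).$$

Hence $\kappa-\mu\le\frac23\omega_{\max}\le\frac23\kappa$, so that $\kappa\le3\mu$.

For $|z_0|\le R$ there is a normalized state $\phi$ within the cutoff such that $|\phi(z_0)|^2=\sum_{n\le M}|e_n(z_0)|^2\ge1/4\pi$. The inequality holds because a Poisson variable with mean at most $M$ has median at most $M$. The product $\psi\phi$ is an LLL function for twice the magnetic field, so

$$g|\psi(z_0)\phi(z_0)|^2\le\frac g\pi\int|\psi\phi|^2\le\frac\kappa\pi .$$

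Thus $g|\psi|^2\le12\mu$ for $|z|\le R$. The maximum principle applied to $z^{-M}e^{|z|^2/4}\psi$ extends this bound to $|z|>R$.

### 3. Cancellation of the couplings to the interior

We apply (B1) to the vector in (B3) and to $(e_{M-1},0)$:

$$\begin{aligned}\omega_{\max}A_{M+1,M+1}&\ge\sum_{n\le M}\big(|B_{n,M+1}|^2-|A_{n,M+1}|^2\big),\\ \omega_{\max}A_{M-1,M-1}&\ge\sum_{n\le M}\big(|A_{n,M-1}|^2-|B_{n,M-1}|^2\big).\end{aligned}\tag{B4}$$

The columns in the two lines are almost shifts of each other. With $\theta=\arg z$, the functions $e^{2i\theta}e_n-e_{n+2}$ are mutually orthogonal and satisfy

$$\|e^{2i\theta}e_n-e_{n+2}\|^2=2-2\sqrt{\frac{n+1}{n+2}}\le\frac1{n+1}.$$

We make this replacement for both orbitals in (6) and use $g|\psi|^2\le12\mu$ together with Bessel's inequality. The entries with $n<M/2$ are exponentially small, because $\int|e_n||e_{M\pm1}|$ is. It follows that

$$\sum_n|A_{n+2,M+1}-A_{n,M-1}|^2+\sum_n|B_{n,M+1}-B_{n+2,M-1}|^2=O(\mu^2/M).$$

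Each column has norm $O(\mu)$. When the two lines of (B4) are added, the terms therefore cancel up to $O(\mu^2/\sqrt M)$, except for $|A_{n,M-1}|^2$ and $|B_{n,M+1}|^2$ with $n=M-1,M$.

The only part of $\psi^2$ with angular momentum $2M$ is $c_M^2e_M^2$, so $|B_{M-1,M+1}|^2=\omega_0^2M/(M+1)$. Writing $X=A_{M-1,M-1}$, we arrive at

$$2X\omega_{\max}\ge X^2+\omega_0^2-O(\mu^2/\sqrt M).$$

Since $2X\omega_{\max}-X^2\le\omega_{\max}^2$, Eq. (10) follows.

## Appendix C: The straight edge

In this appendix energies are measured in units of $U$.

### 1. Existence of the crystal

We write (12) as a fixed-point equation for the numbers $\rho_j^2$ with $j\ge0$:

$$\rho_j^2=\vartheta-2\sum_{m\ne0}\epsilon^{m^2}\rho_{j+m}^2-\sum_{m,m'\ne0}(-1)^{mm'}\epsilon^{m^2+m'^2}\frac{\rho_{j+m}\rho_{j+m'}\rho_{j+m+m'}}{\rho_j}.\tag{C1}$$

On the set $|\rho_j^2-1|\le0.2$, each quotient in the last sum has Lipschitz constant below $3.7$ in the supremum norm. The right-hand side thus has Lipschitz constant below $0.264+3.7\times0.0174<1/3$. It moves the constant sequence $1$ by less than $0.12$, so it maps the set into itself and has a unique fixed point there.

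In the norm $\sup_j2^j|\rho_j^2-1|$, the same estimate gives a constant below $0.8$. This proves the exponential decay.

The values (13), continued by ones, satisfy (C1) to within $6\times10^{-5}$. They are therefore within $10^{-4}$ of the fixed point.

### 2. The interior has no high-frequency modes

We first restrict both $u$ and $v$ to $j\ge1$, which we call the interior. For $0\le s\le1/4$ we claim that

$$A(\pm s)\ge0.7,\qquad Q_\pm\equiv A(\pm s)+0.09\,A(\mp s)-0.3\,(B+B^T)\le0.7 .\tag{C2}$$

In the perfect lattice, (14) and Poisson summation give the following entries, to within $2\times10^{-4}$:

$$\begin{aligned}&A_{jj}=0.9031+0.1142\cos2\pi s,&&A_{j,j+1}=0.1142\cos\pi s,\\ &B_{jj}=0.9913\,\epsilon^{2s^2},&&(B+B^T)_{j,j+1}=4\epsilon^{1+2s^2}\cosh(a^2s),\\ &(B+B^T)_{j,j+2}=-0.9913\,(E_1^2+E_{-1}^2).\end{aligned}$$

The omitted entries add less than $10^{-3}$ to any row sum.

The resulting entries of $Q_\pm$ are monotonic in $s$. As $s$ goes from $0$ to $1/4$, the diagonal goes from $0.514$ to $0.561$. The first off-diagonal goes from $0.046$ to $-0.029$, and the second from $0.003$ to $0.014$. The absolute row sums are therefore below $0.683$. Likewise $A_{jj}-2A_{j,j+1}>0.73$.

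The deviations (13) change the diagonal entries of row $j=1$ by less than $0.04$. This is more than compensated by the absence of neighbors on one side. They change every other row sum by less than $0.015$. Gershgorin's theorem now gives (C2).

Consider the quadratic form of (15),

$$\mathcal Q_\omega(u,v)=u^T[A(s)-\omega]u+2u^TBv+v^T[A(-s)+\omega]v .$$

In the interior, (C2) implies

$$\mathcal Q_\omega(u,-0.3u)\le-(0.91\omega-0.7)\|u\|^2,\qquad\mathcal Q_\omega(0,v)\ge(\omega+0.7)\|v\|^2 .\tag{C3}$$

A bounded symmetric operator whose form is uniformly negative and uniformly positive on two complementary subspaces is invertible. The interior problem therefore has no spectrum at $\omega\ge0.77$.

For $\omega\le-0.77$ we can include $u_0$. The form is positive on $v=0$, since $A(s)$ on $j\ge0$ is diagonally dominant with positive diagonal. By the bound on $Q_-$, it is negative on the subspace $u_0=0$, $u_j=-0.3v_j$. Hence the full problem (15) has no spectrum at $\omega\le-0.77$, which proves the chirality.

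The same estimates hold in the infinite lattice. There a Bloch wave with momentum $\mathbf k$ has

$$\omega=\sqrt{A_{\mathbf k}^2-|B_{\mathbf k}|^2}\le A_{\mathbf k},\qquad A_{\mathbf k}=0.9031+0.1142\sum_{i=1}^3\cos2\pi s_i ,$$

with an error below $5\times10^{-4}$ in $A_{\mathbf k}$. Here $2\pi s_i$ are the Bloch phases along three shortest lattice vectors that sum to zero, and $s_1=s$. If some $s_i$ lies within $1/4$ of an integer, a lattice rotation and (C3) give $\omega<0.77$. Otherwise all three cosines are negative, which forces their sum to be at most $-1$. In both cases $\omega<0.79U<0.64\mu$.

For the wall with a finite potential we restore $v_0$. At $s=0$ and $V=0$, the row $j=0$ of $Q_\pm$ is $(0.554,\,0.058,\,0.003,\ldots)$, and all absolute row sums are below $0.63$. By continuity, (C2) then holds on $j\ge0$ when $q$ and $V(-q)$ are small. No real frequency exceeds $0.77$ in modulus.

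### 3. The surface mode

For $\omega\ge0.77$ we set $u_0=1$ and solve the interior equations. Let $S(\omega)$ be the value of $\mathcal Q_\omega$ on this solution. It is the Schur complement of the interior, so the spectrum in this range consists of the zeros of $S$.

Row and column sums in (14) give $\|B\|\le\rho_0^2(\sum_mE_m)^2<1.44$. Since $v=-[A(-s)+\omega]^{-1}B^Tu$ and $A(-s)+\omega\ge1.47$, we have $\|v\|<\|u\|$. Thus

$$S'(\omega)=\|v\|^2-\|u\|^2<0,$$

and $S$ has at most one zero, which is simple.

To locate it, take any trial vector $w_*$ with $u_0=1$, and let $(r_u,r_v)$ be its residual in the interior equations (15). We write the correction to $w_*$ as $(u',-0.3u'+v')$. By (C3), $S$ is a maximum over $u'$ and a minimum over $v'$. Setting $u'=0$ gives a lower bound and setting $v'=0$ gives an upper bound:

$$-\frac{\|r_v\|^2}{\omega+0.7}\le S(\omega)-\mathcal Q_\omega(w_*)\le\frac{\|r_u-0.3r_v\|^2}{0.91\omega-0.7}.\tag{C4}$$

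First let $w_*$ have no component other than $u_0$, so that $\mathcal Q_\omega(w_*)=A_{00}-\omega$. On $0\le s\le1/4$ the function $A_{00}=2\sum_{m\ge0}E_m\rho_m^2-\vartheta$ is concave and lies between $1.0698$ and $1.17$. The couplings satisfy

$$0.088\le A_{01}\le0.130,\qquad0.137\le B_{01}\le0.383,\qquad|B_{02}|\le0.046 .$$

Including the much smaller remaining entries, $\|r_v\|^2\le0.149$ and $\|r_u-0.3r_v\|^2\le0.009$. Equation (C4) gives $S(0.98)>0>S(1.2)$, which proves (16).

The entries (14) decay like Gaussians away from the diagonal. The interior operator therefore remains invertible after conjugation with $e^{\lambda j}$ for small $\lambda>0$, and the eigenvector decays exponentially.

Next let $w_*$ also contain the components $u_1,v_1$ of (17). The residuals vanish at $j=1$, and for $j\ge2$ they are

$$r_{u,j}=A_{j0}(s)+A_{j1}(s)u_1+B_{j1}v_1,\qquad r_{v,j}=B_{0j}+B_{1j}u_1+A_{j1}(-s)v_1 .$$

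Their norms at the solution of (17) are bounded in Table II.

**Table II.** Matrix elements (14), amplitudes in (17), and upper bounds on the residuals.

| $s$ | 0 | 0.05 | 0.10 | 0.15 | 0.20 | 0.25 |
|---|---|---|---|---|---|---|
| $A_{00}$ | 1.1250 | 1.1491 | 1.1523 | 1.1375 | 1.1087 | 1.0701 |
| $A_{01}$ | 0.1294 | 0.1259 | 0.1199 | 0.1115 | 0.1009 | 0.0882 |
| $B_{01}$ | 0.1380 | 0.1787 | 0.2252 | 0.2762 | 0.3296 | 0.3828 |
| $B_{11}$ | 0.9708 | 0.9577 | 0.9194 | 0.8589 | 0.7809 | 0.6909 |
| $A_+$ | 0.9936 | 0.9845 | 0.9662 | 0.9400 | 0.9083 | 0.8740 |
| $A_-$ | 0.9936 | 0.9930 | 0.9834 | 0.9665 | 0.9447 | 0.9213 |
| $u_1$ | 0.115 | 0.078 | 0.039 | −0.006 | −0.061 | −0.132 |
| $v_1$ | −0.118 | −0.119 | −0.124 | −0.131 | −0.141 | −0.152 |
| $\lVert r_v\rVert$ | 0.003 | 0.008 | 0.017 | 0.034 | 0.062 | 0.106 |
| $\lVert r_u-0.3r_v\rVert$ | 0.002 | 0.002 | 0.002 | 0.004 | 0.009 | 0.019 |

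At the solution of (17), $\mathcal Q_\omega(w_*)$ vanishes. Its slope in $\omega$ is $-(1+u_1^2-v_1^2)$, which is within $2\%$ of $-1$. By (C4), $S$ changes sign within each interval of Table I. The intervals also allow for rounding and for the uncertainty in (13).
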